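\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemmaA}{Lemma}\renewcommand{\thelemmaA}{A.\arabic{lemmaA}}
\newtheorem{lemmaB}{Lemma}\renewcommand{\thelemmaB}{B.\arabic{lemmaB}}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cC}{\mathcal C}\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}\newcommand{\cZ}{\mathcal Z}\newcommand{\cB}{\mathcal B}
\newcommand{\bw}{\mathbf w}\newcommand{\bq}{\mathbf q}\newcommand{\bz}{\mathbf z}
\newcommand{\wt}{\widetilde}\newcommand{\eps}{\varepsilon}\newcommand{\pO}{\partial\Omega}

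\title{Two-photon photoacoustic tomography with unknown sound speed and one illumination pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In two-photon photoacoustic tomography (TP-PAT), the initial pressure depends nonlinearly on the power of the light source. We prove that this dependence determines the whole medium. In three dimensions there is a continuous nonnegative illumination pattern $g$, depending only on the domain, with the following property. The acoustic signals generated by $\lambda g$, for $\lambda$ in any interval, determine the sound speed and, up to one unavoidable constant, the Gr\"uneisen, diffusion, single-photon absorption and two-photon absorption coefficients. None of the five coefficients is assumed known. The sound speed obeys no geometric condition, and away from the boundary it need only be bounded and measurable. Such patterns are generic among those that vanish at a given point. We obtain the same conclusion for five explicit polynomial patterns with independently adjustable powers.
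\end{abstract}

\noindent{\bf Key words.} {\small Two-photon photoacoustic tomography, unknown sound speed, hybrid inverse problems, semilinear diffusion equation, boundary layer, global uniqueness.}

\medskip
\noindent{\bf AMS subject classifications 2010.} {\small 35R30, 35J61, 35L05.}

\section{Introduction}

Photoacoustic tomography (PAT) images a body by listening to the ultrasound that it emits when it absorbs a pulse of light. In the two-photon version (TP-PAT), part of the absorption is quadratic in the light intensity, and the coefficient of this part carries molecular information. We work with the diffusive model of Ren and Zhang~\cite{RZ}. An illumination $g\ge0$ of the surface of a body $\Omega\subset\bbR^3$ produces a photon density $u$ that solves
\begin{equation}\label{EQ:Diff}
-\nabla\cdot\gamma\nabla u+\sigma u+\mu|u|u=0\quad\mbox{in }\Omega,\qquad u=g\quad\mbox{on }\pO .
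\end{equation}
Here $\gamma$ is the diffusion coefficient, and $\sigma$ and $\mu$ are the single-photon and two-photon absorption coefficients. With $\Gamma$ the Gr\"uneisen coefficient, the absorbed energy creates the pressure
\begin{equation}\label{EQ:H}
H=\Gamma\big(\sigma u+\mu|u|u\big)\quad\mbox{in }\Omega,\qquad H=0\quad\mbox{outside }\Omega .
\end{equation}
This pressure propagates with sound speed $c$,
\begin{equation}\label{EQ:Wave}
\partial_t^2p=c^2\Delta p\quad\mbox{in }(0,\infty)\times\bbR^3,\qquad p|_{t=0}=H,\quad \partial_tp|_{t=0}=0,
\end{equation}
and $p$ is recorded on $\pO$ or outside the body. The aim is to recover $(\Gamma,\gamma,\sigma,\mu)$ and $c$ from these records.

The usual approach takes $c$ as known, recovers $H$ from $p$~\cite{SU09}, and then treats $H$ as internal data. For $\mu=0$, the internal data determine two of the three optical coefficients but never all three~\cite{BR,BU}. For TP-PAT, Ren and Zhang~\cite{RZ} recovered $(\sigma,\mu)$ when $(\Gamma,\gamma)$ is known, and $(\gamma,\sigma,\mu)$ in a linearized setting. They left open the fully nonlinear problem, and pointed to the importance of starting from the acoustic data. Lai, Ren and Zhou~\cite{LRZ} recovered $(\gamma,\sigma,\mu)$ from the internal data of all small illuminations, with $\Gamma$ known; see~\cite{RZh} for a transport model.

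In practice $c$ is not known. The linearized problem of finding $c$ and $H$ from one record is unstable~\cite{SU13}, and the uniqueness theorems in the literature need additional structure. They assume radial symmetry~\cite{FH}, special forms of the speed and source~\cite{KM,LU}, monotone or piecewise constant speeds~\cite{KL,KU}, one space dimension~\cite{Fe}, or a known relation between $H$ and $c$ together with a convex foliation~\cite{Mo}. Multiple illuminations have been used to find $c$ in sectional imaging~\cite{KS} and in numerical studies~\cite{DRV,Suh}.

The objective of this paper is to recover all five coefficients from the acoustic data by varying only the \emph{power} of the source. The data are unchanged by the scaling
\begin{equation}\label{EQ:Scaling}
(\Gamma,\gamma,\sigma,\mu)\mapsto(\Gamma/s,\,s\gamma,\,s\sigma,\,s\mu),\qquad s>0\mbox{ constant}.
\end{equation}
Our main result, Theorem~\ref{THM:Main}, shows that this is the only obstruction:
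\begin{quote}
\emph{There is a continuous pattern $g\ge0$, depending only on $\Omega$, such that the acoustic data of the illuminations $\lambda g$, with $\lambda$ in any interval, determine $c$ and determine $(\Gamma,\gamma,\sigma,\mu)$ up to~\eqref{EQ:Scaling}.}
\end{quote}
The speed may be trapping and discontinuous, and the detectors may occupy an arbitrarily small ball. The pattern comes from a Baire category argument. Theorem~\ref{THM:Five} gives the same conclusion for five explicit patterns. For $\mu=0$, a change of power only multiplies the signal by a constant, so neither theorem has a linear counterpart. Both theorems correct the conclusion of~\cite[Section 4.1]{RZ} that the four optical coefficients cannot be recovered together. In the notation used there, the triple $(\alpha,\beta,\zeta_1)$ and one datum also give $\zeta_2$, and hence $\sigma/\gamma=\beta\zeta_1/\zeta_2$.

Instead of linearizing at zero power, we continue the data analytically to large powers, where two effects appear. First, the light is absorbed in a boundary layer of thickness $\lambda^{-1/2}$, which acts as a surface source of sound with density proportional to $g^{3/2}$. The layer resolves an oscillation of $g$ only when it is thinner than the wavelength. Comparing two powers therefore isolates one oscillation, and this turns any point of the surface into an acoustic transducer. Second, the photon density in the interior saturates. Once the bright parts of $g$ have saturated, its faint parts switch on one after another and act as new illuminations.

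Several ingredients come from earlier work. Packing countably many experiments into one input is the idea behind the universal sources of Helin, Lassas and Oksanen~\cite{HLO} and of Feizmohammadi and Kian~\cite{FK}. A one-dimensional family of Dirichlet data was used in~\cite{KLWZ} to determine a semilinear term. The saturation bound is due to Keller and Osserman~\cite{Ke,Os}, the layer profile is familiar from the theory of large solutions~\cite{BM}, and the removability of boundary points is due to Gmira and V\'eron~\cite{GV}. Quotients of solutions are used as in~\cite{BR,BU}.

Section~\ref{SEC:Model} collects properties of~\eqref{EQ:Diff}. We recover the sound speed in Section~\ref{SEC:Speed} and the optical coefficients in Section~\ref{SEC:Optical}. Section~\ref{SEC:Concl} discusses what remains open, and two technical lemmas are proved in the appendices.

\section{The semilinear diffusion model}\label{SEC:Model}

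Throughout, $\Omega\subset\bbR^3$ is a bounded domain with smooth connected boundary and outer normal $\nu$. We write $\Omega_e=\bbR^3\setminus\bar\Omega$, $d(x)={\rm dist}(x,\pO)$ and $\Omega_k=\{x\in\Omega:d(x)\ge1/k\}$.

An \emph{optical medium} is a quadruple $m=(\Gamma,\gamma,\sigma,\mu)$ of strictly positive functions in $\cC^{2,1}(\bar\Omega)$. Let $\cK_k$ be the set of optical media whose entries are at least $1/k$ and have $\cC^{2,1}$ norm at most $k$. This set is compact in $\cC^2$, and each medium lies in $\cK_k$ for all large $k$. Constants $C$ depend only on $\Omega$ and $k$ unless we say otherwise.

Put $\cL=-\nabla\cdot\gamma\nabla+\sigma$, and let $\cC_+$ be the cone of nonnegative continuous functions on $\pO$. For $g\in\cC_+$, problem~\eqref{EQ:Diff} has a unique solution $u[g]\in\cC(\bar\Omega)\cap\cC^2(\Omega)$. It is nonnegative and obeys the comparison principle; see~\cite[Section 2]{RZ} and~\cite{GT}. We write $H[g]$ for the pressure~\eqref{EQ:H} and, for a given point $x\in\Omega$,
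\[
J[g]=\big(u[g](x),\nabla u[g](x)\big)\in\bbR^4 .
\]
A superscript $m$ indicates the medium when needed. We use standard elliptic estimates~\cite{GT} freely. We also use unique continuation from open sets for $\nabla\cdot\gamma\nabla v=Vv$, with $\gamma$ Lipschitz and $V$ locally bounded~\cite[Section 17.2]{Ho}.

\begin{lemma}\label{LEM:Basic}
Let $m\in\cK_k$, $x\in\Omega_k$ and $g,h,b\in\cC_+$.
\begin{itemize}
\item[(i)] We have $u[g]\le u[g+h]\le u[g]+u[h]$ and $\|u[g]-u[h]\|_\infty\le\|g-h\|_\infty$. If $g,h\le M$, then $\|u[g]-u[h]\|_{L^2(\Omega)}\le C_M\|g-h\|_{H^{-1/2}(\pO)}$.
\item[(ii)] If $x_0\in\bar\Omega$, $R\le{\rm diam}\,\Omega$ and $g=0$ on $\pO\cap B(x_0,R)$, then $u[g](x_0)\le CR^{-2}$. In particular $u[g]\le Cd^{-2}$, and
\begin{equation}\label{EQ:Jets}
|J[g]|\le C,\qquad |J[g]-J[h]|\le C\sup\nolimits_{\Omega_{2k}}|u[g]-u[h]| .
\end{equation}
\item[(iii)] Let $v$ solve $(\cL+2\mu u[b])v=0$ with $v=h$ on $\pO$. Then, for $t\ge0$,
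\[
\big|J[b+th]-J[b]-t\,(v(x),\nabla v(x))\big|\le Ct^2\|h\|_\infty^2 .
\]
\item[(iv)] For $g_1,\dots,g_n\in\cC_+$, the map $(\lambda_i)\mapsto H[\sum\lambda_ig_i]\in\cC(\bar\Omega)$ is real analytic on $[0,\infty)^n$, including its boundary.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The sum $u[g]+u[h]$ is a supersolution. The difference $w=u[g]-u[h]$ solves $(\cL+V)w=0$ with $V=\mu(u[g]+u[h])\ge0$, which gives the uniform bound. For the $L^2$ bound, test against the solution $\zeta\in H^2\cap H_0^1$ of $(\cL+V)\zeta=w$.

(ii) For large $C$, the function $CR^2(R^2-|\cdot-x_0|^2)^{-2}$ is a supersolution in $\Omega\cap B(x_0,R)$. The bound on $u[g]$ follows by comparison. The potential $V$ above is therefore bounded on $\Omega_{2k}$ independently of $g$ and $h$, and interior estimates give~\eqref{EQ:Jets}.

(iii) By (i), $w=u[b+th]-u[b]$ satisfies $0\le w\le t\|h\|_\infty$. The function $e=tv-w$ vanishes on $\pO$ and solves $(\cL+2\mu u[b])e=\mu w^2$. Hence $0\le e\le k^2t^2\|h\|_\infty^2$, and (ii) allows us to apply the interior gradient estimate.

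(iv) Write the problem as $u+\cL^{-1}(\mu u^2)=Eg$ in $\cC(\bar\Omega)$. Here $\cL^{-1}$ has zero Dirichlet conditions, and $Eg$ is the solution of $\cL v=0$ with boundary value $g$. The derivative $I+2\cL^{-1}\mu u$ is a compact perturbation of the identity, and it is injective when $u\ge0$. The analytic implicit function theorem and the continuity in (i) give the claim.
\end{proof}

We next show that the interior saturates uniformly over the unknown medium.

\begin{lemma}\label{LEM:Sat}
For $g,h\in\cC_+$, the function $u^m[\lambda g+h](x)$ converges as $\lambda\to\infty$, uniformly for $(m,x)\in\cK_k\times\Omega_{2k}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{LEM:Basic}, these functions increase with $\lambda$, are bounded, and are equicontinuous in $x$. It suffices to prove equicontinuity in $m$.

Let $m,m'\in\cK_k$ and $\eps=\|m-m'\|_{\cC^2}$. Let $u,u'$ be the solutions for the same boundary value in $\cC_+$. The function $v=\sqrt\gamma\,u$ solves $-\Delta v+\alpha v+\beta v^2=0$, where $\alpha=\Delta\sqrt\gamma/\sqrt\gamma+\sigma/\gamma$ and $\beta=\mu\gamma^{-3/2}$. So $\phi=v/\sqrt{\gamma'}$ satisfies
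\[
\cL'\phi+\mu'\phi^2=\sqrt{\gamma'}\,\big((\alpha'-\alpha)v+(\beta'-\beta)v^2\big)\ge-C_1\eps(\phi+\phi^2).
\]
With $t=1+C_2\eps$ and $C_2$ large, we have $t\phi\ge u'$ on $\pO$, and
\[
\cL'(t\phi)+\mu'(t\phi)^2\ge t\eps\big(-C_1\phi+(C_2/k-C_1)\phi^2\big)\ge-C_3\eps .
\]
Since $\sigma'\ge1/k$, the function $t\phi+kC_3\eps$ is a supersolution for $m'$. Thus $u'\le(1+C\eps)u+C\eps$. By symmetry and Lemma~\ref{LEM:Basic}(ii), $|u-u'|\le C\eps$ on $\Omega_{2k}$, whatever the boundary value.
\end{proof}

We close the section with the boundary layer. Let $\cT_k$ be the set of measurable $\varphi$ on $\Omega$ such that $|\varphi|\le k$, and $|\varphi(x)-\varphi(x')|\le k|x-x'|^{1/k}$ whenever $d(x),d(x')<1/k$. Such a function has continuous boundary values. Define
\[
\omega=\omega^m=\Gamma\,(2\gamma\mu/3)^{1/2}.
\]

\begin{proposition}\label{PROP:Layer}
For every $g\in\cC_+$, uniformly for $m\in\cK_k$ and $\varphi\in\cT_k$,
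\[
\lim_{\lambda\to\infty}\lambda^{-3/2}\int_\Omega\varphi\,H^m[\lambda g]\,dx=\int_{\pO}\varphi\,\omega^m g^{3/2}\,dS .
\]
\end{proposition}
\begin{proof}
By compactness it suffices to consider sequences $\lambda_j\to\infty$, $m_j\to m$ in $\cC^2$, and $\varphi_j\to\varphi$ uniformly near $\pO$. Put $\eps_j=\lambda_j^{-1/2}$ and $u_j=u^{m_j}[\lambda_jg]$. Parts (i) and (ii) of Lemma~\ref{LEM:Basic} give
\begin{equation}\label{EQ:Upper}
u_j\le C_g(\eps_j+d)^{-2}.
\end{equation}
So the term $\sigma_ju_j$, and the region outside a fixed collar of $\pO$, contribute $O(\lambda_j^{1/2})$ to the integral.

Fix $y\in\pO$ and put $U_j(\xi)=\eps_j^2u_j(y+\eps_j\xi)$. These functions are bounded by $\|g\|_\infty$. They solve $\nabla\cdot\gamma_j\nabla U_j=\eps_j^2\sigma_jU_j+\mu_jU_j^2$ in the dilated domain, with coefficients evaluated at $y+\eps_j\xi$. Their boundary values tend to $g(y)$ locally uniformly. By interior estimates and boundary barriers, a subsequence converges locally uniformly to a bounded solution $U\ge0$ of $\gamma(y)\Delta U=\mu(y)U^2$ in the half-space $\tau=-\xi\cdot\nu(y)>0$, with boundary value $g(y)$.

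One such solution is
\[
U_y(\tau)=g(y)\Big(1+\tau\sqrt{\mu(y)g(y)/(6\gamma(y))}\Big)^{-2}.
\]
The function $|U-U_y|$ is bounded and subharmonic, and vanishes on the boundary of the half-space. Hence $U=U_y$, and the whole sequence converges. Moreover,
\[
\int_0^\infty\mu U_y^2\,d\tau=-\gamma U_y'(0)=(2\gamma\mu/3)^{1/2}g^{3/2}\quad\mbox{at }y .
\]
We now write $x=y-\eps_j\tau\nu(y)$ in the collar and apply dominated convergence. The dominating function $C(1+\tau)^{-4}$ comes from~\eqref{EQ:Upper}.
\end{proof}

\section{Reconstructing the sound speed}\label{SEC:Speed}

We call $c$ a \emph{sound speed} if it is measurable, is bounded above and below by positive constants, equals $1$ in $\Omega_e$, and is H\"older continuous on $\{x\in\Omega:d(x)<\delta\}$ for some $\delta>0$. It may jump across $\pO$, and its values on $\pO$ are the inner limits. A \emph{medium} is a pair $(m,c)$. Tildes mark the quantities that belong to a second medium.

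\subsection{The acoustic data}

Put $\rho=c^{-2}$. The operator $P=-c^2\Delta$, with domain $H^2(\bbR^3)$, is self-adjoint in $L^2(\rho\,dx)$, and $p(t)=\cos(t\sqrt P)H$. The \emph{data} of an illumination are the values of $p$ on $(0,\infty)\times\Sigma$. The set $\Sigma$ is fixed, and is either $\pO$ or a nonempty open subset of $\Omega_e$. The trace on $\pO$ exists as a distribution in $t$, because the second time antiderivative of $p$ is continuous with values in $H^2$.

For $\kappa>0$, let $R_\kappa=(-\Delta+\kappa^2\rho)^{-1}$, and let $R=R_1$. These operators are symmetric, and map $L^2(\bbR^3)$ into $H^2(\bbR^3)\subset\cC^{0,1/2}(\bbR^3)$. We need the following theorem of Sylvester and Uhlmann~\cite{SyU}, in the form for bounded potentials~\cite{NSU}. \emph{If $q,\wt q\in L^\infty(\Omega)$ are nonnegative, and $-\Delta+q$ and $-\Delta+\wt q$ have the same Dirichlet-to-Neumann map on $\pO$, then $q=\wt q$.}

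\begin{proposition}\label{PROP:Acoustic}
Let $(m,c)$ and $(\wt m,\wt c)$ be two media.
\begin{itemize}
\item[(i)] If they have the same data for an illumination $g$, then
\begin{equation}\label{EQ:Identity}
\int_\Omega H[g]\,\rho R_\kappa f\,dx=\int_\Omega\wt H[g]\,\wt\rho\wt R_\kappa f\,dx\qquad\mbox{for all }\kappa>0,\ f\in\cC_c^\infty(\Omega_e).
\end{equation}
\item[(ii)] We have $c=\wt c$, and $\omega=\wt\omega$ on $\pO$, provided that
\begin{equation}\label{EQ:Boundary}
\omega\rho Rf=\wt\omega\wt\rho\wt Rf\quad\mbox{on }\pO\qquad\mbox{for all }f\in\cC_c^\infty(\Omega_e).
\end{equation}
\item[(iii)] If $c=\wt c$, then~\eqref{EQ:Identity} implies $H[g]=\wt H[g]$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) The Laplace transform of $p$ is $\kappa(P+\kappa^2)^{-1}H=\kappa R_\kappa(\rho H)$. The difference $R_\kappa(\rho H)-\wt R_\kappa(\wt\rho\wt H)$ solves $(-\Delta+\kappa^2)v=0$ in $\Omega_e$ and vanishes on $\Sigma$. It therefore vanishes in $\Omega_e$, by analyticity or by uniqueness for the exterior Dirichlet problem. We test it against $f$.

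(ii) Let $\Phi=e^{-|x|}/(4\pi|x|)$. By duality, $\|Rf\|_{L^2}\le C\|f\|_{L^1}$. Since $Rf=\Phi*f-\Phi*((\rho-1)Rf)$, we get $|Rf-\Phi*f|\le C\|f\|_{L^1}$, and likewise for $\wt R$. Here $C$ depends on the two speeds. For $y\in\pO$, the number $\Phi*f(y)$ can be made arbitrarily large with $f\in\cC_c^\infty(\Omega_e)$ and $\|f\|_{L^1}=1$. Hence~\eqref{EQ:Boundary} gives $\omega\rho=\wt\omega\wt\rho$ and $Rf=\wt Rf$ on $\pO$.

Uniqueness for the exterior problem now gives $Rf=\wt Rf$ in $\Omega_e$. Both functions are in $H^2(\bbR^3)$, so they have the same Cauchy data on $\pO$. The Dirichlet-to-Neumann maps of $-\Delta+\rho$ and $-\Delta+\wt\rho$ thus agree on all traces $Rf|_{\pO}$.

These traces are dense in $H^{1/2}(\pO)$. Indeed, suppose that $\eta\in H^{-1/2}(\pO)$ annihilates them, and let $v\in H^1(\bbR^3)$ solve $(-\Delta+\rho)v=\eta\,dS$. Then $v=0$ in $\Omega_e$. So $v$ solves the homogeneous Dirichlet problem in $\Omega$, whence $v=0$ and $\eta=0$. The Sylvester--Uhlmann theorem gives $\rho=\wt\rho$, and then $\omega=\wt\omega$ on $\pO$.

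(iii) The functions $v_\kappa=(P+\kappa^2)^{-1}(H-\wt H)$ are supported in $\bar\Omega$. By the resolvent identity, their closed span $\cW$ is invariant under $(P+1)^{-1}$. On $\cW$ this operator is self-adjoint and injective. It is also compact, since it takes values in the $H^2$ functions supported in $\bar\Omega$. If $\cW\ne\{0\}$, then $P$ has a compactly supported eigenfunction, which contradicts unique continuation. So $v_\kappa=0$ and $H=\wt H$.
\end{proof}

By Lemma~\ref{LEM:Basic}(iv), both sides of~\eqref{EQ:Identity} are analytic in the powers. This is how data at moderate powers give access to the large-power limits of Section~\ref{SEC:Model}. Note also that $\rho Rf$ belongs to $\cT_k$ for all large $k$.

\subsection{Five explicit patterns}

Choose coordinates in which $\bar\Omega$ lies in the open positive octant, and put
\begin{equation}\label{EQ:Five}
g_{\boldsymbol\lambda}(x)=\lambda_0+\lambda_1x_1+\lambda_2x_2+\lambda_3x_3+\lambda_4|x|^2,\qquad\boldsymbol\lambda\in[0,\infty)^5 .
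\end{equation}

\begin{proposition}\label{PROP:Speed Five}
Suppose that two media have the same data for $g_{\boldsymbol\lambda}$, for all $\boldsymbol\lambda$ in a nonempty open subset of $(0,\infty)^5$. Then $c=\wt c$, $\omega=\wt\omega$ on $\pO$, and $H[g_{\boldsymbol\lambda}]=\wt H[g_{\boldsymbol\lambda}]$ for all $\boldsymbol\lambda\in[0,\infty)^5$.
\end{proposition}
\begin{proof}
By analyticity, \eqref{EQ:Identity} holds for all $g_{\boldsymbol\lambda}$. Proposition~\ref{PROP:Layer} then gives
\[
\int_{\pO}\big(\omega\rho Rf-\wt\omega\wt\rho\wt Rf\big)\,g_{\boldsymbol\lambda}^{3/2}\,dS=0 .
\]
We differentiate repeatedly in $\lambda_1,\lambda_2,\lambda_3$ at $\boldsymbol\lambda=(1,0,0,0,0)$. No derivative of $t^{3/2}$ vanishes at $t=1$, so the bracket is orthogonal to all polynomials. This proves~\eqref{EQ:Boundary}, and Proposition~\ref{PROP:Acoustic} applies.
\end{proof}

\subsection{One pattern}

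Fix a nonempty relatively open set $U\subsetneq\pO$, and put
\[
X=\{g\in\cC_+:\ g=0\mbox{ on }\pO\setminus U\}.
\]
This is a complete metric space in the uniform norm. The main example is $U=\pO\setminus\{y_*\}$ for a point $y_*$.

For $y\in U$, let $\cO(y,k)$ be the set of $g\in X$ for which there are $\lambda,\lambda'>0$ and $a,a'\in\bbR$ with
\begin{equation}\label{EQ:Point Source}
\sup_{m\in\cK_k,\ \varphi\in\cT_k}\Big|\int_\Omega\varphi\,\big(aH^m[\lambda g]+a'H^m[\lambda'g]\big)dx-\varphi(y)\,\omega^m(y)\Big|<\frac1k .
\end{equation}
In words, two powers of $g$ combine to an approximate point source at $y$, for all media in $\cK_k$ at once.

\begin{proposition}\label{PROP:Point}
The set $\cO(y,k)$ is open and dense in $X$.
\end{proposition}
\begin{proof}
Openness follows from Lemma~\ref{LEM:Basic}(i). For density, it suffices to approximate patterns $g\in X$ with $g(y)>0$.

The functions $\varphi\,\omega^m$, with $m\in\cK_k$ and $\varphi\in\cT_k$, form a precompact subset of $\cC(\pO)$. Let $e$ be a unit tangent vector at $y$. Choose a neighborhood of $y$ in $\pO$ on which each of these functions differs from its value at $y$ by less than $1/(5k)$, and on which $e\cdot x$ has no critical point. Take $\chi\in\cC_+$ compactly supported in this neighborhood, with $\chi(y)>0$ and $\chi\le\eps<1$. Set
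\[
g_j=g\,\big(1+\chi\sin(j\,e\cdot x)\big)\in X,\qquad\mbox{so that}\quad\|g_j-g\|_\infty\le\eps\|g\|_\infty .
\]
As $j\to\infty$, we have $g_j\to g$ and $g_j^{3/2}\to g^{3/2}+\varpi$ weak-$*$ in $L^\infty(\pO)$, where
\[
\varpi=g^{3/2}\Big(\frac1{2\pi}\int_0^{2\pi}(1+\chi\sin t)^{3/2}dt-1\Big).
\]
By strict convexity, $\varpi\ge0$ and $I=\int_{\pO}\varpi\,dS>0$. Moreover, $\varpi$ vanishes where $\chi$ does.

Below, $\approx$ means equality up to an error at most $I/(6k)$, uniformly in $m$ and $\varphi$. First we choose $\lambda$, by Proposition~\ref{PROP:Layer}, so that
\[
\lambda^{-3/2}\int_\Omega\varphi H^m[\lambda g]\approx\int_{\pO}\varphi\,\omega^mg^{3/2}.
\]
Next, $g_j\to g$ in $H^{-1/2}(\pO)$. By Lemma~\ref{LEM:Basic}(i) and precompactness, we can choose $j$ so that
\[
\lambda^{-3/2}\int_\Omega\varphi H^m[\lambda g_j]\approx\lambda^{-3/2}\int_\Omega\varphi H^m[\lambda g],\qquad
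\int_{\pO}\varphi\,\omega^mg_j^{3/2}\approx\int_{\pO}\varphi\,\omega^m(g^{3/2}+\varpi).
\]
Finally we apply Proposition~\ref{PROP:Layer} to $g_j$, and choose $\lambda'$ so that
\[
(\lambda')^{-3/2}\int_\Omega\varphi H^m[\lambda'g_j]\approx\int_{\pO}\varphi\,\omega^mg_j^{3/2}.
\]
Then $g_j$ satisfies~\eqref{EQ:Point Source} with $a=-\lambda^{-3/2}/I$ and $a'=(\lambda')^{-3/2}/I$. Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

Let $Y$ be a countable dense subset of $U$. By Baire's theorem, $\cG_0=\bigcap_{y\in Y}\bigcap_k\cO(y,k)$ is a dense $G_\delta$ subset of $X$.

\begin{theorem}\label{THM:Speed One}
Let $U$ be dense in $\pO$ and let $g\in\cG_0$. Suppose that two media have the same data for $\lambda g$, for all $\lambda$ in a set with an accumulation point in $[0,\infty)$. Then $c=\wt c$, $\omega=\wt\omega$ on $\pO$, and $H[\lambda g]=\wt H[\lambda g]$ for all $\lambda\ge0$.
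\end{theorem}
\begin{proof}
By analyticity, \eqref{EQ:Identity} holds for $\lambda g$ for all $\lambda\ge0$. Fix $y\in Y$ and $f\in\cC_c^\infty(\Omega_e)$. The numbers $\lambda,\lambda',a,a'$ in~\eqref{EQ:Point Source} do not depend on the medium. For large $k$ we may therefore use~\eqref{EQ:Point Source} with both $(m,\rho Rf)$ and $(\wt m,\wt\rho\wt Rf)$, and the two integrals are equal by~\eqref{EQ:Identity}. Letting $k\to\infty$ gives~\eqref{EQ:Boundary} at $y$. By continuity it holds on $\bar U=\pO$, and Proposition~\ref{PROP:Acoustic} applies.
\end{proof}

\section{Reconstructing the optical coefficients}\label{SEC:Optical}

We now have the internal data $H$ for the illuminations that were used. We first turn the equality of such data into a pointwise constraint on $J[g]$.

\subsection{A pointwise relation between two media}

Put $A=\Gamma\sigma$, $B=\Gamma\mu$ and $D=\Gamma\gamma$. For $u\ge0$, let $F(x,u)$ be the nonnegative root of
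\begin{equation}\label{EQ:F}
\wt AF+\wt BF^2=Au+Bu^2 .
\end{equation}
It is of class $\cC^2$ in $x$ and smooth in $u$ near $[0,\infty)$. Also $F(x,0)=0$ and $F_u(x,0)=\psi(x)$, where $\psi=A/\wt A$.

If $H[g]=\wt H[g]$, then $\wt u[g]=F(x,u[g])$. Both solutions satisfy their diffusion equations, which we write as
\[
\Delta u+\nabla\log\gamma\cdot\nabla u=H/D,\qquad\Delta\wt u+\nabla\log\wt\gamma\cdot\nabla\wt u=H/\wt D .
\]
We insert $\wt u=F(x,u)$ in the second equation and use the first to eliminate $\Delta u$. This gives
\begin{equation}\label{EQ:Q Zero}
Q(x,J[g])=0\qquad\mbox{for all }x\in\Omega,
\end{equation}
where, for $u\ge0$ and $\bq\in\bbR^3$,
\[
Q(x,u,\bq)=F_{uu}|\bq|^2+\Big(2\nabla_xF_u+F_u\nabla\log\frac{\wt\gamma}{\gamma}\Big)\cdot\bq+\frac{\nabla_x\cdot\wt\gamma\nabla_xF}{\wt\gamma}+(Au+Bu^2)\Big(\frac{F_u}{D}-\frac1{\wt D}\Big).
\]

\begin{lemma}\label{LEM:Algebra}
(i) Suppose that for each $x\in\Omega$, the function $F_{uu}(x,\cdot)$ has a zero in $[0,\infty)$. Then $F=\psi u$, and $Q(x,\cdot,\cdot)$ is a polynomial of degree at most two.

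(ii) If $Q\equiv0$, then $\nabla\cdot\wt\gamma\nabla\psi=0$, and there is a constant $s>0$ such that
\begin{equation}\label{EQ:Gauge}
\wt m=\big(s^{-1}\psi\Gamma,\ s\psi^{-2}\gamma,\ s\psi^{-2}\sigma,\ s\psi^{-3}\mu\big),\qquad\wt\omega=\psi^{-3/2}\omega .
\end{equation}
If also $\omega=\wt\omega$ on $\pO$, then $m$ and $\wt m$ are related by~\eqref{EQ:Scaling}.
\end{lemma}
\begin{proof}
(i) Differentiating~\eqref{EQ:F} twice shows that $F_{uu}=0$ exactly when $\wt B(A+2Bu)^2=B(\wt A+2\wt BF)^2$. By~\eqref{EQ:F}, this condition reduces to $\wt BA^2=B\wt A^2$, which does not involve $u$. So $F=\psi u$. With $\theta=\log(\psi^2\wt\gamma/\gamma)$, we obtain
\begin{equation}\label{EQ:Q Affine}
Q=\psi\nabla\theta\cdot\bq+\frac{\nabla\cdot\wt\gamma\nabla\psi}{\wt\gamma}\,u+(Au+Bu^2)\Big(\frac\psi D-\frac1{\wt D}\Big).
\end{equation}

(ii) If $Q\equiv0$, then $F_{uu}\equiv0$, so~\eqref{EQ:Q Affine} holds. Its coefficients give $\psi^2\wt\gamma=s\gamma$, $\psi\wt D=D$ and $\nabla\cdot\wt\gamma\nabla\psi=0$. Together with $\psi\wt A=A$ and $\psi^2\wt B=B$, this is~\eqref{EQ:Gauge}. If $\omega=\wt\omega$ on $\pO$, then $\psi=1$ there, and $\psi\equiv1$ by the maximum principle.
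\end{proof}

\subsection{Five explicit patterns}

\begin{theorem}\label{THM:Five}
Suppose that two media have the same data for the illuminations~\eqref{EQ:Five}, for all $\boldsymbol\lambda$ in a nonempty open subset of $(0,\infty)^5$. Then $c=\wt c$, and $m$ and $\wt m$ are related by~\eqref{EQ:Scaling}.
\end{theorem}
\begin{proof}
By Proposition~\ref{PROP:Speed Five} and Lemma~\ref{LEM:Algebra}, we only have to show that $Q\equiv0$. Let $\Pi$ be the linear span of the five patterns. For $h\in\Pi$, let $v_h$ solve $\cL v_h=0$ with boundary value $h$. Put $r_h=v_h/v_1$, where $v_1>0$ corresponds to $h=1$. Then $\nabla\cdot(\gamma v_1^2\nabla r_h)=0$, and $r_h=h$ on $\pO$.

We have $Q(x,0,0)=0$. Let $Q_1$ and $Q_2$ be the linear and quadratic parts of $Q(x,\cdot,\cdot)$ at the origin. The coefficient of $\bq$ in $Q_1$ is $\psi\nabla\theta$, with $\theta=\log(\psi^2\wt\gamma/\gamma)$ as before. We apply~\eqref{EQ:Q Zero} to $tg_{\boldsymbol\lambda}$ and let $t\to0$, using Lemma~\ref{LEM:Basic}(iii) with $b=0$. By linearity, $Q_1(x,v_h,\nabla v_h)=0$ for all $h\in\Pi$. Hence
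\begin{equation}\label{EQ:Transport}
\nabla\theta\cdot\nabla r_h=0\quad\mbox{in }\bar\Omega,\qquad h\in\Pi .
\end{equation}

Let $y\in\pO$, and let $x_*$ be the center of an exterior ball that touches $\pO$ at $y$. The function $h=-|x-x_*|^2$ belongs to $\Pi$, is not constant on $\pO$, and attains its maximum over $\pO$ at $y$. By Hopf's lemma, $\nabla r_h(y)$ is a positive multiple of $\nu(y)$. So~\eqref{EQ:Transport} gives $\partial_\nu\theta(y)=0$. Taking $h=x_1,x_2,x_3$ then shows that the tangential gradient of $\theta$ vanishes too. Thus $\theta$ equals a constant $\theta_0$ on $\pO$.

Let $r=r_{x_1}$. We test its equation with $(\theta-\theta_0)^2r$ and use~\eqref{EQ:Transport} to get
\[
\int_\Omega\gamma v_1^2(\theta-\theta_0)^2|\nabla r|^2dx=0 .
\]
By unique continuation, $\nabla r\ne0$ on a dense set, so $\theta\equiv\theta_0$. Since $Q_1(x,v_1,\nabla v_1)=0$ and $v_1>0$, it follows that $Q_1\equiv0$.

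The next order in $t$ gives $Q_2(x,v_h,\nabla v_h)=0$ for $h=g_{\boldsymbol\lambda}$. This identity is polynomial in $\boldsymbol\lambda$, so it holds for all $h\in\Pi$. Given $x\in\Omega$, subtract the constant $r(x)$ from the pattern $x_1$, and call the result $h$. Then $v_h(x)=0$ and $\nabla v_h(x)=v_1\nabla r(x)$, so that $F_{uu}(x,0)|\nabla r(x)|^2=0$. Hence $F_{uu}(\cdot,0)\equiv0$, and~\eqref{EQ:Q Affine} holds. As $Q_1\equiv0$, the function $Q(x,\cdot,\cdot)$ is a multiple of $u^2$. It vanishes at $J[1]$, so it is zero.
\end{proof}

If $\Omega$ is convex, the pattern $|x|^2$ can be omitted, because $h=\nu(y)\cdot x$ serves in Hopf's lemma.

\subsection{One pattern}

With one pattern, \eqref{EQ:Q Zero} is available only along the curve $\lambda\mapsto J[\lambda g]$ in $\bbR^4$. We shall make this curve leave one of its points in so many directions that $Q$ must vanish there to second order.

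For an optical medium $m$ and $x\in\Omega$, let $\cB=\cB(m,x)$ be the closed convex hull of $\{J[h]:h\in\cC_+\}$. By~\eqref{EQ:Jets}, it is a compact subset of $[0,\infty)\times\bbR^3$. For a function $S$ of class $\cC^3$ near $\cB$, let $\|S\|$ be the maximum over $\cB$ of its derivatives of order at most three. Consider the following property of a pattern $g$.
\begin{itemize}
\item[$(Z_k)$] For all $m\in\cK_k$ and $x\in\Omega_k$ there is $\bz\in\cB(m,x)$ such that every $S$ with $S(J[\lambda g])=0$ for all $\lambda>0$ satisfies
\[
|S(\bz)|+|\nabla S(\bz)|+|\nabla^2S(\bz)|\le\|S\|/k .
\]
\end{itemize}

\begin{proposition}\label{PROP:Stair}
For each $k$, the patterns with property $(Z_k)$ contain a dense open subset $\cZ_k$ of $X$.
\end{proposition}
\begin{proof}
Each $g\in X$ is the limit of the patterns $(g-\eps)_+$, and these vanish on nonempty open subsets of $U$. So we fix $g_0\in X$ that vanishes on a nonempty open set $W\subset U$, and find an open set of patterns with property $(Z_k)$ arbitrarily close to $g_0$. In this proof, constants may also depend on $W$. All estimates are uniform for $m\in\cK_k$ and $x\in\Omega_k$. Let $\delta>0$ be small.

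\emph{Step 1: directions.} Let $b\in\cC_+$ vanish on $W$. Let $K$ and $y_1,\dots,y_M\in W$ be as in Lemma~\ref{LEM:Runge}; the points do not depend on $m$, $x$ or $b$. List as $\bw_1,\dots,\bw_N$ first the vectors $K(y_l)$, $1\le l\le M$, and then the vectors $K(y_l)+K(y_{l'})$, $l\le l'$.

Let $h_j\in X$ be a sum of one or two nonnegative bumps of unit integral, supported within distance $r_j$ of the points that define $\bw_j$. By Lemma~\ref{LEM:Runge}(i) and Lemma~\ref{LEM:Basic}(iii), there is $r_0=r_0(\delta)>0$ such that, if $r_j\le r_0$,
\begin{equation}\label{EQ:Response}
\big|J[b+th_j]-J[b]-t\bw_j\big|\le\delta t+Ct^2\|h_j\|_\infty^2\qquad\mbox{for all }t\ge0\mbox{ and all such }b .
\end{equation}

\emph{Step 2: scales.} Put $t_{N+1}=1$, and proceed for $j=N,N-1,\dots,1$. By Lemma~\ref{LEM:Remove} and Lemma~\ref{LEM:Basic}(i), we can choose $r_j\le r_0$ so small that
\begin{equation}\label{EQ:Negligible}
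u[th_j]\le\delta t_{j+1}\quad\mbox{on }\Omega_{2k}\qquad\mbox{for all }t\ge0 .
\end{equation}
Having fixed $h_j$, we choose $0<t_j\le\delta t_{j+1}$ with $t_j\|h_j\|_\infty^2\le\delta$. Put $t_0=0$ and $h_0=0$.

\emph{Step 3: powers.} By Lemma~\ref{LEM:Sat}, there is $\lambda_0\ge1$ such that
\begin{equation}\label{EQ:Saturated}
\big|u[\lambda g_0+t_jh_j]-u[\lambda_0g_0+t_jh_j]\big|\le\delta t_1\quad\mbox{on }\Omega_{2k},\qquad\lambda\ge\lambda_0,\ \ 0\le j\le N .
\end{equation}
We take $b=\lambda_0g_0$, which fixes the vectors $\bw_j$. Choose $\lambda_0<\lambda_1<\dots<\lambda_N$ so that $(\lambda_j/\lambda_i)t_i\|h_i\|_\infty\le\delta t_1$ whenever $j<i$. Set
\[
g=g_0+\sum_{i=1}^N\frac{t_i}{\lambda_i}h_i\in X,\qquad\mbox{so that}\quad\|g-g_0\|_\infty\le N\delta .
\]
At the power $\lambda_j$, the terms with $i<j$ are controlled by~\eqref{EQ:Negligible}, and those with $i>j$ are uniformly small. Lemma~\ref{LEM:Basic}(i) therefore gives, on $\Omega_{2k}$,
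\[
0\le u[\lambda_jg]-u[\lambda_jg_0+t_jh_j]\le\sum_{1\le i<j}\delta t_{i+1}+\sum_{i>j}\delta t_1\le N\delta\max(t_j,t_1).
\]
Put $\bz_j=J[\lambda_jg]$. Combining the last bound with~\eqref{EQ:Saturated}, \eqref{EQ:Response} and~\eqref{EQ:Jets}, we get
\begin{equation}\label{EQ:Stair}
|\bz_j-\bz_0-t_j\bw_j|\le C\delta t_j,\qquad1\le j\le N .
\end{equation}
By Lemma~\ref{LEM:Basic}(i) and~\eqref{EQ:Jets}, this remains true for all patterns in a neighborhood of $g$, with $C+1$ in place of $C$.

\emph{Step 4: conclusion.} Suppose that~\eqref{EQ:Stair} holds, that $\|S\|\le1$, and that $S(\bz_j)=0$ for $0\le j\le N$. For $1\le j\le M$, Taylor's formula at $\bz_0$ gives
\[
|\nabla S(\bz_0)\cdot\bw_j|\le C\delta|\nabla S(\bz_0)|+Ct_M .
\]
For small $\delta$, Lemma~\ref{LEM:Runge}(ii) turns this into $|\nabla S(\bz_0)|\le Ct_M\le C\delta$. For $j>M$, the expansion to second order then gives
\[
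|\nabla^2S(\bz_0)(\bw_j,\bw_j)|\le C(t_M/t_j+t_j+\delta)\le C\delta .
\]
By polarization, $|\nabla^2S(\bz_0)(K(y_l),K(y_{l'}))|\le C\delta$ for all $l,l'$. Two applications of Lemma~\ref{LEM:Runge}(ii) give $|\nabla^2S(\bz_0)|\le C\delta$. Since $C$ and $N$ do not depend on $\delta$, property $(Z_k)$ holds with $\bz=\bz_0$ once $\delta$ is small.
\end{proof}

Put $\cG=\cG_0\cap\bigcap_k\cZ_k$. This is a dense $G_\delta$ subset of $X$, and it depends only on $\Omega$ and $U$. We can now prove the main result.

\begin{theorem}\label{THM:Main}
Let $y_*\in\pO$, and let $X$ be the space of continuous nonnegative functions on $\pO$ that vanish at $y_*$. Every $g$ in the dense $G_\delta$ set $\cG\subset X$ has the following property. If two media $(m,c)$ and $(\wt m,\wt c)$ have the same data for $\lambda g$, for all $\lambda$ in a set with an accumulation point in $[0,\infty)$, then
\[
\wt c=c\qquad\mbox{and}\qquad(\wt\Gamma,\wt\gamma,\wt\sigma,\wt\mu)=(\Gamma/s,\,s\gamma,\,s\sigma,\,s\mu)
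\]
for some constant $s>0$.
\end{theorem}
\begin{proof}
Theorem~\ref{THM:Speed One} gives $c=\wt c$, $\omega=\wt\omega$ on $\pO$, and $H[\lambda g]=\wt H[\lambda g]$ for all $\lambda$. Fix $x\in\Omega$ and put $S=Q(x,\cdot,\cdot)$. By~\eqref{EQ:Q Zero}, $S(J[\lambda g])=0$ for all $\lambda$.

For all large $k$ we have $m\in\cK_k$ and $x\in\Omega_k$, so $(Z_k)$ provides a point of $\cB(m,x)$. Neither this compact set nor $\|S\|$ depends on $k$. Passing to a subsequence, we find $(u_*,\bq_*)\in\cB(m,x)$ at which $S$, $\nabla S$ and $\nabla^2S$ all vanish. In particular $F_{uu}(x,u_*)=0$.

This holds for every $x$. By Lemma~\ref{LEM:Algebra}(i), each $Q(x,\cdot,\cdot)$ is then a polynomial of degree at most two. It vanishes at a point together with its first and second derivatives, so $Q\equiv0$. Lemma~\ref{LEM:Algebra}(ii) completes the proof.
\end{proof}

Thus the value of one optical coefficient at one point fixes the whole medium. With some knowledge of the boundary, the lamp can also be as small as we like.

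\begin{corollary}
Let $\pO$ be real analytic, let $U\subsetneq\pO$ be any nonempty open set, and let $g$ belong to the corresponding set $\cG$. Suppose that $c=\wt c=1$ near $\pO$ and that $\gamma=\wt\gamma$ on $\pO$. If the data agree as in Theorem~\ref{THM:Main}, then $(m,c)=(\wt m,\wt c)$.
\end{corollary}
\begin{proof}
The proof of Theorem~\ref{THM:Speed One} gives~\eqref{EQ:Boundary} on $U$. As in Proposition~\ref{PROP:Acoustic}(ii), it follows that $\omega=\wt\omega$ and $Rf=\wt Rf$ on $U$. Both $Rf$ and $\wt Rf$ are real analytic near $\pO$, so they agree on all of $\pO$. The remaining arguments give $c=\wt c$ and $Q\equiv0$ as before. By~\eqref{EQ:Gauge}, $\psi^2=s$ on $\pO$ and $\psi=1$ on $U$. Hence $s=1$ and $\psi\equiv1$.
\end{proof}

\section{Conclusion and further remarks}\label{SEC:Concl}

We have shown that, in TP-PAT, the dependence of the acoustic signal on the source power determines the sound speed and all four optical coefficients, up to one constant. One generic continuous pattern suffices, and so do five polynomial patterns. Two-photon absorption thus supplies more than an additional contrast: it removes the need to know the sound speed or the Gr\"uneisen coefficient.

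These are uniqueness theorems for exact data, recorded for all times and for infinitely many powers. They do not settle the problem of finding $c$ and $H$ from a single record. We also claim no stability. The proofs use analytic continuation in the power, which is severely ill-posed, and stable reconstruction probably requires powers at which the boundary layer actually forms.

We do not know whether the pattern in Theorem~\ref{THM:Main} can be smooth or strictly positive. A smooth pattern would require an expansion of Proposition~\ref{PROP:Layer} to all orders. Finite observation times, Robin boundary conditions and transport models are other natural questions.

\section*{Appendix A: Illuminations supported on small sets}

The following lemma is a quantitative form of the removability theorem of~\cite{GV}; see~\cite{MV} for sharp capacitary estimates for the Laplacian. We include a proof because we need uniformity in the coefficients.

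\begin{lemmaA}\label{LEM:Remove}
There are $C,r_1>0$ with the following property. If $m\in\cK_k$, $y\in\pO$, $r<r_1$, and $h\in\cC_+$ is supported in $B(y,r)$, then $u[h]\le C|\log r|^{-1/2}$ on $\Omega_{2k}$, whatever the size of $h$.
\end{lemmaA}
\begin{proof}
Put $u=u[h]$ and $n=|\log r|$. Let $\phi$ solve $\cL\phi=1$ with $\phi=0$ on $\pO$. Then $\|\phi\|_{\cC^2}\le C$, and $C^{-1}d\le\phi\le Cd$ by Hopf's lemma and compactness of $\cK_k$.

Let $\pi$ be the nearest-point projection onto $\pO$. Near $y$, put $\varrho=(|\pi(x)-y|^2+d^2)^{1/2}$, which is comparable to $|x-y|$. Fix a smooth function $\vartheta$ with values in $[0,1]$, equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[1/2,\infty)$. Let $\eta=\vartheta(n^{-1}\log(1/\varrho))$, extended by $1$ away from $y$.

The derivatives of $\eta$ are supported in $E=\{r^{1/2}\le\varrho\le r^{1/3}\}$, where $|\nabla\eta|\le C/(n\varrho)$ and $|\nabla^2\eta|\le C/(n\varrho^2)$. Moreover, $\nabla\phi$ is parallel to $\nabla d$ up to an error $O(d)$, and $\nabla d\cdot\nabla\varrho=d/\varrho$. Hence $|\nabla\phi\cdot\nabla\eta|\le Cd/(n\varrho^2)$, and
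\[
\cL(\phi\eta^4)=\eta^4-2\gamma\nabla\phi\cdot\nabla\eta^4-\phi\nabla\cdot\gamma\nabla\eta^4\ge-\frac{C\,d\,\eta^2}{n\varrho^2}\,\mathbf 1_E .
\]
The function $\phi\eta^4$ vanishes on $\pO$ and near the support of $h$. Testing~\eqref{EQ:Diff} with it therefore produces no boundary term, and we get
\[
\int_\Omega u^2d\,\eta^4\le\frac Cn\int_Eu\,\eta^2\frac d{\varrho^2}\le\frac Cn\Big(\int_\Omega u^2d\,\eta^4\Big)^{1/2}\Big(\int_E\frac d{\varrho^4}\Big)^{1/2}.
\]
In three dimensions, $\int_Ed\varrho^{-4}\le\int_E\varrho^{-3}\le Cn$. So $\|u\|_{L^2(\Omega_{4k})}^2\le C/n$ for small $r$. The local maximum principle for the subsolution $u$ of $\cL$ gives the claim.
\end{proof}

\section*{Appendix B: Poisson kernels of the linearized equation}

Let $W\subset\pO$ be open and nonempty. Let $m\in\cK_k$ and $x\in\Omega_k$, and let $b\in\cC_+$ vanish on $W$. Put $V=2\mu u[b]$. Define $K:\pO\to\bbR^4$ by
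\[
(v(x),\nabla v(x))=\int_{\pO}K(y)v(y)\,dS(y)\qquad\mbox{whenever }(\cL+V)v=0 .
\]
The next lemma is a Runge-type statement, proved by the classical duality argument (see~\cite{AC}). What matters here is that it is uniform in the size of $b$.

\begin{lemmaB}\label{LEM:Runge}
The following hold uniformly in $m$, $x$ and $b$.
\begin{itemize}
\item[(i)] The functions $K$ are bounded and equicontinuous on compact subsets of $W$.
\item[(ii)] There are $y_1,\dots,y_M\in W$ and $c_0>0$, depending only on $\Omega$, $k$ and $W$, such that $\max_l|\xi\cdot K(y_l)|\ge c_0|\xi|$ for all $\xi\in\bbR^4$.
\end{itemize}
\end{lemmaB}
\begin{proof}
By Lemma~\ref{LEM:Basic}(ii), $V$ is uniformly bounded on compact subsets of $\Omega\cup W$. Let $G$ be the Dirichlet Green function of $\cL+V$. Since $V\ge0$, comparison with the Green function of $-\nabla\cdot\gamma\nabla$ gives $0\le G(x,y)\le C|x-y|^{-1}$~\cite{GW}.

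For a unit vector $\xi=(\xi_0,\xi')$, put $z(y)=\xi_0G(x,y)+\xi'\cdot\nabla_xG(x,y)$. The interior gradient estimate in $x$ gives $|z(y)|\le C|x-y|^{-2}$. Also $z=0$ and $\xi\cdot K=-\gamma\partial_\nu z$ on $\pO$, and
\begin{equation}\tag{B.1}\label{EQ:Dipole}
\int_\Omega z\,(\cL+V)f\,dy=\xi\cdot(f(x),\nabla f(x)),\qquad f\in\cC_c^\infty(\Omega).
\end{equation}
By $W^{2,p}$ estimates, $z$ is uniformly bounded in $\cC^{1,1/2}$ on compact subsets of $\Omega\cup W$, at any fixed distance from $x$. This proves (i).

Let $(y_l)$ be a dense sequence in $W$. If (ii) fails, there are $m_j$, $x_j$, $b_j$ and unit vectors $\xi_j$ with $|\xi_j\cdot K_j(y_l)|\le1/j$ for $l\le j$. Along a subsequence, $m_j$, $x_j$ and $\xi_j$ converge to some $m$, $x$ and $\xi$. We may also assume that $V_j\to V$ locally weak-$*$, and that $z_j\to z$ in $L^1(\Omega)$ and in $\cC^1_{\rm loc}((\Omega\cup W)\setminus\{x\})$.

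The limit satisfies~\eqref{EQ:Dipole}, and $z=\partial_\nu z=0$ on $W$. Extending $z$ by zero across $W$ and using unique continuation, we find that $z=0$ in $\Omega\setminus\{x\}$. Then~\eqref{EQ:Dipole} forces $\xi=0$, which is a contradiction.
\end{proof}

\end{document}
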